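\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\Div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Beurling's estimate and the H\"older Dirichlet problem]
{Beurling's estimate and the generalized H\"older Dirichlet problem for the
Lam\'e and polyharmonic operators in domains with connected complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

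\subjclass[2020]{35B65, 35J40, 35J57, 31B30, 74B05}
\keywords{Generalized H\"older space, Dirichlet problem, simply connected domain,
Lam\'e system, polyharmonic operator, Beurling's estimate}

\begin{abstract}
We show that the Dirichlet problem with generalized H\"older data is well-posed in
every simply connected planar domain, with constants independent of the domain, for
all powers of the Laplacian and for the Lam\'e system with Poisson ratio at most
$0.46$. For the powers of the Laplacian the range of H\"older exponents is exactly
$(0,1/2)$. For the Lam\'e system the endpoint $1/2$ is sharp, and some restriction
on the Poisson ratio is necessary. The main tool is a counterpart of Beurling's
square-root estimate for operators without a maximum principle. For $\Delta^m$ we
prove it in every even dimension $n\le 2m$: if the complement of the domain is
connected, then solutions with zero Dirichlet data are of class
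$\CC^{m-n/2,\,1/2}$ up to the boundary, and this is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mar\'in, Martell and Mitrea \cite{MMM} solved the Dirichlet problem with
generalized H\"older data for strongly elliptic systems in the upper-half space, by
means of the Poisson kernel. For the Laplacian in the plane, flatness of the
boundary can be replaced by a purely topological assumption. Indeed, the maximum
principle and Beurling's estimate for harmonic measure \cite{Beu} solve the problem
in every simply connected domain, for all H\"older exponents below $1/2$. The
purpose of this paper is to prove results of this strength for the operators of
elasticity and plate theory, which have no maximum principle. We first describe the
operators and the domains.

\begin{definition}\label{def:op}
An operator $L$ of order $2m$ in $\R^n$ is \texttt{admissible} in either of the
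following cases.
\begin{itemize}
\item[(P)] $L=(-\Delta)^m$, where $n$ is even and $2\le n\le 2m$. We set
$\alpha_L:=0$.
\item[(L)] $n=2$, $m=1$, and
\begin{equation}\label{lame}
L=-(1-\gamma)\Delta-2\gamma\nabla\Div,\qquad \gamma\in\R,\quad\gamma^2<\sqrt{33}-5.
\end{equation}
We set $\alpha_L:=1-\sqrt{1-\gamma^2}$, so that $\alpha_L<1/2$.
\end{itemize}
In both cases we write $\ell:=m-n/2$.
\end{definition}

Up to a factor, \eqref{lame} is the Lam\'e system
$\mu\Delta+(\lambda+\mu)\nabla\Div$, with
$\gamma=\frac{\lambda+\mu}{\lambda+3\mu}=\frac1{3-4\nu}$, where
$\nu=\frac{\lambda}{2(\lambda+\mu)}$ is the Poisson ratio. Every $\nu\le0.46$ is
allowed. Since $L$ has real coefficients, we work with real-valued solutions.

A nonempty open set $\Omega\subsetneq\R^n$ is said to have \texttt{connected
complement} if $(\R^n\cup\{\infty\})\setminus\Omega$ is connected. In the plane this
means that all components of $\Omega$ are simply connected. We write
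$\delta(x):=\operatorname{dist}(x,\R^n\setminus\Omega)$. Functions in
$H^m_0(\Omega)$, the closure of $\CC^\infty_c(\Omega)$ in $H^m$, are extended by
zero.

\begin{theorem}\label{thm:beurling}
Let $L$ be admissible and let $\Omega\subsetneq\R^n$ have connected complement. Fix
$x_0\in\partial\Omega$ and $R>0$. Assume that $Lu=0$ in $\Omega\cap B(x_0,R)$ and
that $\zeta u\in H^m_0(\Omega)$ for each $\zeta\in\CC_c^\infty(B(x_0,R))$. Then for
each integer $j\ge0$ and each $x\in\Omega\cap B(x_0,R/4)$,
\begin{equation}\label{beurling}
\delta(x)^j|\nabla^ju(x)|\le C\Big(\frac{\delta(x)}R\Big)^{\ell+1/2}
\Big(R^{-n}\int_{B(x_0,R)}|u|^2\Big)^{1/2},
\end{equation}
where $C=C(L,j)$. In particular, $u$ is of class $\CC^{\ell,1/2}$ near $x_0$. The
exponent $\ell+1/2$ cannot be increased.
\end{theorem}

For instance, a biharmonic function with zero Dirichlet data is
$\frac12$-H\"older continuous up to the boundary of any domain in $\R^4$ with
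connected complement.

As in \cite{MMM}, a \texttt{growth function} is a non-decreasing map
$\omega:(0,\infty)\to(0,\infty)$ with $\omega(0^+)=0$. Let
$\dot\CC^{m-1,\omega}(\R^2)$ consist of all $F\in\CC^{m-1}(\R^2)$, with values in
$\R^2$ in case (L), for which
\[
[F]_\omega:=\sup_{x\ne y}
\frac{|\nabla^{m-1}F(x)-\nabla^{m-1}F(y)|}{\omega(|x-y|)}<\infty .
\]

\begin{theorem}\label{thm:main}
Let $L$ be an admissible operator in the plane. Let $\omega$ be a growth function
such that, for some $C_0\geq1$ and some $\alpha_L<a\le b<1/2$,
\begin{equation}\label{omega}
\omega(st)\le C_0\max\{s^a,s^b\}\,\omega(t)\quad\text{for all }s,t>0.
\end{equation}
\begin{itemize}
\item[(a)] Let $\Omega\subsetneq\R^2$ be any simply connected domain, bounded or
not. For each $F\in\dot\CC^{m-1,\omega}(\R^2)$ the Dirichlet problem
\begin{equation}\label{BVP}
\left\{\begin{array}{l}
u\in\CC^\infty(\Omega)\cap\dot\CC^{m-1,\omega}(\R^2),\\[3pt]
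Lu=0\ \text{ in }\ \Omega,\\[3pt]
\nabla^ju=\nabla^jF\ \text{ on }\ \R^2\setminus\Omega,\quad 0\le j\le m-1,
\end{array}\right.
\end{equation}
has a unique solution. With $C=C(L,a,b,C_0)$, it satisfies
\begin{equation}\label{mainest}
[u]_\omega\le C[F]_\omega,\qquad
|u-F|\le C[F]_\omega\,\delta^{m-1}\omega(\delta)\ \text{ in }\Omega.
\end{equation}
\item[(b)] If $\Omega$ is bounded and $F\in\CC_c^\infty(\R^2)$, then $u$ is the
variational solution, that is, $u-F\in H^m_0(\Omega)$.
\end{itemize}
The conclusion of {\rm(a)} is false for $\omega(t)=t^\alpha$ with
$\alpha\in[1/2,1)$.
\end{theorem}

In terms of the dilation indices used in \cite{MMM}, condition \eqref{omega} says
that $\alpha_L<i_\omega\le I_\omega<1/2$. When $m=1$, every $\omega$-H\"older
function on $\partial\Omega$ extends to one on $\R^2$, so \eqref{BVP} is the usual
problem with data in $\dot\CC^\omega(\partial\Omega)$. For $\Delta^m$ and
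$\alpha\in(0,1)$, we see that the $\CC^{m-1,\alpha}$ Dirichlet problem is
well-posed in all simply connected domains if and only if $\alpha<1/2$. For the
Lam\'e system with $\nu=0.3$, the theorem covers $0.17\le\alpha<1/2$.

The proof also yields a Calder\'on--Zygmund theory which requires no regularity of
the boundary. Below, $W_0^{m,p}(\Omega)$ has the norm $\|\nabla^m\cdot\|_{L^p}$, and
$W^{-m,p}(\Omega)$ is the dual of $W_0^{m,p'}(\Omega)$.

\begin{corollary}\label{cor:CZ}
Let $L$ be an admissible operator in the plane, and let $p\in(1,\infty)$ satisfy
$\max\{p,p'\}<3-2\alpha_L$. Then for every bounded simply connected domain $\Omega$,
the map $L:W^{m,p}_0(\Omega)\to W^{-m,p}(\Omega)$ is an isomorphism, and the norm of
its inverse is at most $C(L,p)$. For $\Delta^m$ the range is $3/2<p<3$.
\end{corollary}

The next result shows that Theorem~\ref{thm:main} cannot be extended to all Poisson
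ratios, for any H\"older exponent.

\begin{theorem}\label{thm:incomp}
For each $\alpha\in(0,1)$ there is a bounded quasidisk $\Omega$ with the following
property. Let $E$ be the set of $\nu\in(0,1/2)$ for which the variational solutions
of the Lam\'e system in $\Omega$, with data $F\in\CC_c^\infty(\R^2)$, obey some
estimate $\|u\|_{L^1(\Omega)}\le C_\nu\|F\|_{\CC^\alpha(\R^2)}$. Then
$|E\cap(\frac12-r,\frac12)|=o(r)$ as $r\to0^+$.
\end{theorem}

Let us compare these results with earlier work. In Lipschitz domains of low
dimension, H\"older and $L^\infty$ estimates for these operators follow from Rellich
identities \cite{DK,PV}. In angles and cones they follow from spectral analysis
\cite{KMR}. Neither method applies to a general simply connected domain, whose
boundary may spiral or have positive area. In arbitrary open sets, Mayboroda and
Maz'ya \cite{MM1} proved that solutions of the polyharmonic Dirichlet problem have
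bounded derivatives of order $m-\frac n2+\frac12$ if $n\le 2m+1$ is odd, and of
order $m-\frac n2$ if $n\le 2m$ is even. These derivatives may be discontinuous, and
\cite{MM2} gives capacitary conditions for their continuity.
Theorem~\ref{thm:beurling} says that connectedness of the complement restores
exactly the half derivative which is missing in even dimensions. The closest
previous result is the recent monotonicity formula of Labourie, Lemenant and Nahon
\cite{LLN} for planar biharmonic functions, a fourth-order version of Bonnet's
formula \cite{Bon}. No novelty is claimed for the case $m=n=2$ of
Theorem~\ref{thm:beurling}. To our knowledge, the cases $n\ge4$ and (L) are new, as
are Theorems~\ref{thm:main} and \ref{thm:incomp} and Corollary~\ref{cor:CZ} for
operators other than the Laplacian.

Several ingredients are borrowed. Weighted positivity in logarithmic coordinates is
Maz'ya's method, as developed in \cite{MM1}. Opening a sphere at a zero of a
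function, by stereographic projection, comes from conformal geometry \cite{Hang}.
Shifting angular frequencies is the device behind the magnetic Hardy inequality of
\cite{LW}. Unequal weights for the polar components are suggested by the treatment
of the Lam\'e pencil in \cite{KMR}. Section~\ref{sec:apriori} uses the
$L^p$-dissipativity of the Lam\'e operator found by Cialdea and Maz'ya \cite{CM},
and a higher-order form of Miranda's function $|\nabla v|^2-v\Delta v$ \cite{Mir}.

Some questions remain open. We do not know whether Theorem~\ref{thm:beurling} holds
for all $|\gamma|<1$. We do not claim that the bound on $\gamma$, the value of
$\alpha_L$ in case (L), or the range in Corollary~\ref{cor:CZ} is optimal.

The paper is organized as follows. Section~\ref{sec:pos} contains the basic
positivity inequality, from which Theorem~\ref{thm:beurling} is derived in
Section~\ref{sec:decay}. In Section~\ref{sec:apriori} we prove pointwise a priori
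estimates in smooth simply connected domains, with uniform constants. These give
Theorem~\ref{thm:main} and Corollary~\ref{cor:CZ} in Section~\ref{sec:wp}. The
sharpness assertions and Theorem~\ref{thm:incomp} are proved in
Section~\ref{sec:sharp}. Before that last section, constants do not depend on the
domain unless this is indicated.

\section{Positivity in Logarithmic Coordinates}\label{sec:pos}

Throughout this section $L$ is admissible, $\Omega$ has connected complement, and
$0\in\partial\Omega$. Write $x=e^t\theta$ with $\theta\in S^{n-1}$. When $n=2$ we
identify $\theta$ with the polar angle, and we express vectors in the polar frame
$(e_r,e_\theta)$. Let $\DD$ be the class of functions
\begin{equation}\label{v}
v(t,\theta)=e^{-(\ell+1/2)t}u(e^t\theta),\qquad u\in\CC_c^\infty(\Omega).
\end{equation}
It is stable under multiplication by smooth functions of $t$. Let
$\langle\cdot,\cdot\rangle$ be the inner product of $L^2(S^{n-1})$, and for fixed
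$t$ put
\[
\|v\|_{i}^2:=\sum_{j=0}^i\|\partial_t^jv(t,\cdot)\|^2_{H^{i-j}(S^{n-1})}.
\]
Set $W:=1$ in case (P). In case (L) set, in the polar frame,
\[
W:=\operatorname{diag}(w_1,w_2),\qquad w_1:=1+\gamma/2,\quad w_2:=1-\gamma/2.
\]
Define $P(\sigma)=\sum_{j=0}^{2m}P_j\sigma^j$ by
$WLu=e^{(\ell+1/2-2m)t}P(\partial_t)v$. Each $P_j$ is a differential operator on
$S^{n-1}$ of order at most $2m-j$. Since $2\ell=2m-n$, for each smooth function
$g$ of $t$ we have
\begin{equation}\label{change}
\int_{\R^n}Lu\cdot Wu\;\frac{g(\log|x|)^2}{|x|}\,dx
=\int_\R g^2\langle P(\partial_t)v,v\rangle\,dt .
\end{equation}

\begin{proposition}\label{prop:pos}
There are $c,\eta_0\in(0,1)$, depending only on $L$, such that for every $v\in\DD$
and every measurable $\eta:\R\to[0,\eta_0]$,
\begin{equation}\label{pos}
\int_\R\big(\langle P(\partial_t)v,v\rangle-\eta\langle P_1v,v\rangle\big)\,dt
\ge c\int_\R\big(\|\partial_tv\|_{m-1}^2+\eta\|v\|_{m-1}^2\big)\,dt.
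\end{equation}
\end{proposition}

\subsection{The polyharmonic operator}
If $Y$ is a spherical harmonic of degree $k$, then
$-\Delta(r^zY)=(k-z)(k+z+n-2)r^{z-2}Y$. Iterating, we obtain
$(-\Delta)^m(r^{\ell+s}Y)=p_k(s)r^{\ell+s-2m}Y$, where
\begin{equation}\label{pk}
p_k(s)=\prod_{j=0}^{m-1}(N_j^2-s^2),\qquad N_j:=k-\ell+2j.
\end{equation}
Thus $P(\sigma)Y=p_k(\frac12+\sigma)Y$. Some of the numbers $p_k(\frac12)$ are
negative. The geometric hypothesis is used to overcome this.

\begin{lemma}\label{lem:slice}
If $f\in\CC^\infty(S^{n-1})$ vanishes near some point, then
$\langle P_0f,f\rangle\ge0$.
\end{lemma}

\begin{proof}
Put $d:=n-1$. The $2m$ numbers $N_j\pm\frac12$ run in unit steps from
$k+\frac d2-m$ to $k+\frac d2+m-1$. Hence
$p_k(\frac12)=\prod_{i=0}^{m-1}(k+\frac d2+i)(k+\frac d2-1-i)$, that is,
\[
P_0=\prod_{i=0}^{m-1}\Big(-\Delta_{S^d}-\big(i+\tfrac d2\big)\big(i-\tfrac d2+1\big)\Big).
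\]
This is the conformally covariant operator of order $2m$ on $S^d$. In stereographic
coordinates $y\in\R^d$, with $J:=2/(1+|y|^2)$, it satisfies
\begin{equation}\label{conformal}
P_0f=J^{-\frac{d+2m}2}(-\Delta_y)^m\big(J^{\frac{d-2m}2}f\big)
\end{equation}
for all $d,m\geq1$; see \cite[Lemma~2.2]{Hang}. Project from a point near which $f$
vanishes. Then $h:=J^{(d-2m)/2}f$ has compact support. As the surface measure is
$J^d\,dy$, we get $\langle P_0f,f\rangle=\int_{\R^d}h\,(-\Delta)^mh\,dy\ge0$.
\end{proof}

\begin{lemma}\label{lem:symbol}
There is $c=c(m,n)>0$ such that for all integers $k\ge0$ and all $\tau\in\R$,
\[
\Re p_k(\tfrac12+i\tau)-p_k(\tfrac12)\ge c\,\tau^2(1+k^2+\tau^2)^{m-1},
\qquad -p_k'(\tfrac12)\ge c\,(1+k^2)^{m-1}.
\]
\end{lemma}

\begin{proof}
Let $\nu_1\le\dots\le\nu_m$ be the numbers $|N_j|$, and put
$\Phi(y):=\prod_j(\nu_j^2-y)$. By Rolle's theorem,
$\Phi'(y)=-m\prod_{q=1}^{m-1}(r_q^2-y)$ with $\nu_q\le r_q\le\nu_{q+1}$. Therefore
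\begin{equation}\label{pprime}
-p_k'(s)=2ms\prod_{q=1}^{m-1}(r_q^2-s^2).
\end{equation}

We claim that $r_q\ge q$. The $N_j$ are distinct integers of one parity, so
$\nu_q\ge q-1$, and only the case $\nu_q=q-1$ needs an argument. In that case all
integers of this parity in $[-(q-1),q-1]$ occur among the $N_j$, and
$\nu_{q+1}\ge q+1$. Hence
\[
\frac{\Phi'}{\Phi}(q^2)=\sum_j\frac1{q^2-N_j^2}
\ge\sum_{N\in q-1+2\Z}\frac1{2q}\Big(\frac1{N+q}-\frac1{N-q}\Big)=0,
\]
because the added terms are negative and the last series telescopes. On
$(\nu_q^2,\nu_{q+1}^2)$ the function $\Phi'/\Phi$ is strictly decreasing and
vanishes at $r_q^2$. The claim follows.

Since also $r_q\ge k-\ell$, we have $r_q^2-\frac14\ge c(1+k^2)$. With
\eqref{pprime}, this gives the second inequality. For the first we may assume
$\tau>0$. Put $s=\frac12+i\tau$ and $A(x):=\arctan(\tau/x)$. For $r\ge1$,
\[
-\arg(r^2-s^2)=\arctan\frac{\tau}{r^2-\frac14+\tau^2}=A(r-\tfrac12)-A(r+\tfrac12),
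\]
which is positive and decreasing in $r$. By the claim, the sum of these quantities
over $r=r_1,\dots,r_{m-1}$ is at most $A(\frac12)-A(m-\frac12)$. As
$\arg s=A(\frac12)$, the argument of $-p_k'(s)$ lies in
$[A(m-\frac12),A(\frac12)]\subset(0,\frac\pi2)$. Consequently
\[
\frac d{d\tau}\Re p_k(s)=\Im\big(-p_k'(s)\big)
\ge2m|s|\sin A(m-\tfrac12)\prod_q\big(r_q^2-\tfrac14+\tau^2\big).
\]
Since $|s|\sin A(m-\frac12)\ge\tau/(2m-1)$, the right side is at least
$c\,\tau(1+k^2+\tau^2)^{m-1}$. It remains to integrate in $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pos} in case {\rm(P)}]
The complement of $\Omega$ connects $0$ to $\infty$, so it meets every sphere
centered at the origin. Hence each $v(t,\cdot)$ vanishes near some point, and
$\langle P_0v,v\rangle\ge0$ for all $t$ by Lemma~\ref{lem:slice}. Plancherel's
theorem and Lemma~\ref{lem:symbol} give
\[
\int_\R\langle(P(\partial_t)-P_0)v,v\rangle\,dt\ge c\int_\R\|\partial_tv\|_{m-1}^2\,dt,
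\qquad-\langle P_1v,v\rangle\ge c\|v\|^2_{H^{m-1}(S^{n-1})}.
\]
Finally, $\|v\|_{m-1}^2\le\|v\|^2_{H^{m-1}(S^{n-1})}+\|\partial_tv\|_{m-1}^2$.
\end{proof}

\subsection{The Lam\'e system}
In the plane, simple connectivity lets us shift the angular frequencies.

\begin{lemma}\label{lem:twist}
Let $n=2$, $\vartheta\in\R$ and $v\in\DD$. There are complex-valued functions
$v_k\in\CC_c^\infty(\R)$, $k\in\vartheta+\Z$, such that for all polynomials $M,M'$
with constant scalar or matrix coefficients, and for all $t$,
\[
\langle M(\partial_t,\partial_\theta)v,M'(\partial_t,\partial_\theta)v\rangle
=\sum_{k\in\vartheta+\Z}M(\partial_t,ik)v_k\cdot\overline{M'(\partial_t,ik)v_k}.
\]
\end{lemma}

\begin{proof}
The components of $\Omega$ are simply connected and omit $0$, so the argument has a
smooth branch $\Theta$ on $\Omega$. The function $\tilde v:=e^{-i\vartheta\Theta}v$
is smooth and compactly supported on $\R\times S^1$, and
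$e^{-i\vartheta\Theta}M(\partial_t,\partial_\theta)v
=M(\partial_t,\partial_\theta+i\vartheta)\tilde v$. Apply Parseval's identity to
the Fourier series of $\tilde v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pos} in case {\rm(L)}]
We have $-L=(1+\gamma)\nabla\Div+(1-\gamma)\nabla^\perp\operatorname{curl}$, where
$\nabla^\perp=(-\partial_2,\partial_1)$. For
$u=r^se^{ik\theta}(z_1e_r+z_2e_\theta)$,
\[
\Div u=r^{s-1}e^{ik\theta}\big((s+1)z_1+ikz_2\big),\qquad
\operatorname{curl}u=r^{s-1}e^{ik\theta}\big((s+1)z_2-ikz_1\big).
\]
It follows that, at frequency $k$ and with $s=\frac12+\sigma$,
\[
P(\sigma)=W\begin{pmatrix}(1+\gamma)(1-s^2)+(1-\gamma)k^2&2ik(1-\gamma s)\\
-2ik(1+\gamma s)&(1-\gamma)(1-s^2)+(1+\gamma)k^2\end{pmatrix}.
\]
Write $w:=w_1w_2=1-\gamma^2/4$. The Hermitian parts of $P(i\tau)$ and $-P_1$ are
\[
H_k(\tau)=\begin{pmatrix}A&2ik(w-i\gamma\tau)\\-2ik(w+i\gamma\tau)&B\end{pmatrix},
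\qquad
K_k=\begin{pmatrix}w_1(1+\gamma)&ik\gamma^2\\-ik\gamma^2&w_2(1-\gamma)\end{pmatrix},
\]
where
\[
A=w_1\big[(1+\gamma)(\tfrac34+\tau^2)+(1-\gamma)k^2\big],\qquad
B=w_2\big[(1-\gamma)(\tfrac34+\tau^2)+(1+\gamma)k^2\big].
\]
With $Z:=k^2-\frac94$, expanding the determinant gives
\begin{equation}\label{det}
\det H_k(\tau)=w(1-\gamma^2)\Big[Z(Z+2)-\tfrac23\tau^2Z+\tau^4\Big]
+\frac{8-10\gamma^2-\gamma^4}{3}\,\tau^2k^2 .
\end{equation}
The restriction in \eqref{lame} says precisely that $8-10\gamma^2-\gamma^4>0$.

We use Lemma~\ref{lem:twist} with $\vartheta=\frac12$, so that $Z\in\{-2,0\}$ or
$Z\ge4$. Note that $\operatorname{tr}H_k(\tau)\approx k^2+\tau^2$. The left side of
\eqref{pos} is the sum over $k$ of
\begin{equation}\label{mode}
\int_\R\widehat{v_k}^{\,*}H_k(\tau)\widehat{v_k}\,d\tau+\int_\R\eta\,v_k^*K_kv_k\,dt,
\end{equation}
where the hat denotes the unitary Fourier transform. We must bound \eqref{mode}
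from below by $c\int(|v_k'|^2+\eta|v_k|^2)\,dt$.

If $Z\ge4$, the bracket in \eqref{det} is at least $\frac23(Z^2+\tau^4)$. Hence
$H_k(\tau)\ge c(k^2+\tau^2)I$. Since $|K_k|\le C|k|$, the required bound holds when
$\eta_0$ is small.

There remain the four frequencies $k=\pm\frac12,\pm\frac32$. For these,
$\det H_k(\tau)\ge c\tau^2(1+\tau^2)$, so $H_k(\tau)\ge c\tau^2I$. The matrix
$H_k(0)$ has a unit null vector $z$. The quadratic polynomial $z^*H_k(\tau)z$ is
nonnegative and vanishes at $0$, so it is a multiple of $\tau^2$. Taking the Schur
complement of this entry gives $H_k(\tau)\ge c(I-zz^*)$. Thus the first integral in
\eqref{mode} is at least
\begin{equation}\label{low}
c\int_\R\big(|v_k'|^2+|(I-zz^*)v_k|^2\big)\,dt.
\end{equation}
Now evaluate $A$ and $B$ at $\tau=0$. We have $AB=4k^2w^2$ and
$A|z_1|^2=B|z_2|^2=:e>0$, while $2\Re(ik\overline{z_1}z_2)=-e/w$. Therefore
\[
z^*K_kz=e\Big(\frac{w_1(1+\gamma)}A+\frac{w_2(1-\gamma)}B-\frac{\gamma^2}w\Big)
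=e\,\frac{(1-\gamma^2)(\frac32+2k^2)}{4k^2w}>0.
\]
It follows that $\xi^*K_k\xi\ge c|\xi|^2-C|(I-zz^*)\xi|^2$ for all
$\xi\in\mathbb{C}^2$. For small $\eta_0$ the negative term is absorbed by
\eqref{low}.
\end{proof}

\section{Boundary Decay of Null-Solutions}\label{sec:decay}

Taking $\eta=0$ in \eqref{pos} controls only $\partial_tv$, which would give
\eqref{beurling} with a logarithmic loss. The term with $\eta$ removes the loss.

\begin{lemma}\label{lem:weight}
In the setting of Section~\ref{sec:pos}, there are $\varepsilon,c>0$, depending
only on $L$, such that for all $T\in\R$ and $v\in\DD$, the function
$g_T(t):=(1+e^{-\varepsilon(t-T)})^{-1}$ satisfies
\[
\int_\R g_T^2\langle P(\partial_t)v,v\rangle\,dt\ge c\int_{T-1}^T\|v\|_0^2\,dt.
\]
\end{lemma}

\begin{proof}
Let $\varepsilon\le\eta_0$, $V:=g_Tv\in\DD$ and
$\eta:=g_T'/g_T=\varepsilon(1-g_T)$. Then $0<\eta<\varepsilon$, and
$|\eta^{(j)}|\le C_j\varepsilon\eta$ for $j\ge1$. The integral on the left equals
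$\int\langle P(\partial_t-\eta)V,V\rangle\,dt$, and
\[
P(\partial_t-\eta)=P(\partial_t)-\eta P_1-\eta\sum_{j\ge2}jP_j\partial_t^{j-2}\partial_t
+\sum_{j\ge2}\sum_{i\le j-2}c_{ij}(t)P_j\partial_t^i .
\]
Here the $c_{ij}$ and their derivatives are $O(\varepsilon\eta)$. For $i\le j-2$
the operator $P_j\partial_t^i$ has order at most $2m-2$. Integrate by parts, so
that at most $m-1$ of its derivatives fall on each factor. The contribution of the
two sums is then bounded by
\[
C\int\eta\big(\|\partial_tV\|_{m-1}\|V\|_{m-1}+\varepsilon\|V\|_{m-1}^2\big)dt
\le C\sqrt\varepsilon\int\big(\|\partial_tV\|^2_{m-1}+\eta\|V\|_{m-1}^2\big)dt.
\]
For small $\varepsilon$ this is absorbed by \eqref{pos}. To finish, note that
$\eta g_T^2\ge c\varepsilon$ on $[T-1,T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beurling}]
Write $B_r:=B(0,r)$, and assume first that $x_0=0$ and $R=1$. We claim that
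\begin{equation}\label{decay}
r^{-n}\int_{B_r}|u|^2\le Cr^{2\ell+1}\int_{B_1}|u|^2,\qquad0<r<1.
\end{equation}
Take $\zeta\in\CC_c^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$, and
$\zeta_1\in\CC_c^\infty(B_{1/2})$ equal to $1$ on $B_{1/4}$. Then
$U:=\zeta u\in H_0^m(\Omega\cap B_1)$. Caccioppoli's inequality, which for zero
Dirichlet data holds in any open set, gives $\|U\|_{H^m}\le C\|u\|_{L^2(B_1)}$.

Let $\mathfrak a$ be the symmetric coercive form of $L$. For $\rho>0$, let $U_\rho$
be the $\mathfrak a$-orthogonal projection of $U$ onto
$H_0^m((\Omega\cap B_1)\setminus\overline{B_\rho})$. Since $0\notin\Omega$, we have
$U_\rho\to U$ in $H^m$ as $\rho\to0$. The multiplier
$M_T(x):=g_T(\log|x|)^2|x|^{-1}W$ is smooth away from the origin. So by
\eqref{change}, Lemma~\ref{lem:weight} and density, with $r=e^T$,
\begin{align*}
c\,r^{-n-2\ell-1}\int_{B_r\setminus B_{r/e}}|U_\rho|^2
&\le\mathfrak a(U_\rho,M_TU_\rho)=\mathfrak a(U,M_TU_\rho)\\
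&=\mathfrak a(U,(1-\zeta_1)M_TU_\rho)\le C\|U\|_{H^m}^2 .
\end{align*}
The last equality holds because $LU=0$ in $\Omega\cap B_{1/2}$. The last inequality
holds because the derivatives of $M_T$ are bounded on $B_1\setminus B_{1/4}$
uniformly in $T$. Let $\rho\to0$ and sum over annuli. This proves \eqref{decay} for
$r\le\frac12$, and the remaining values of $r$ are trivial.

In the general case, let $x\in\Omega\cap B(x_0,R/4)$ and let $x_1$ be a boundary
point nearest to $x$. Then
$B(x,\delta(x))\subset B(x_1,2\delta(x))\subset B(x_1,R/2)\subset B(x_0,R)$. The
rescaled form of \eqref{decay} at $x_1$, followed by interior estimates in
$B(x,\delta(x))$, gives \eqref{beurling}. The cases $j\le\ell+1$ of
\eqref{beurling} imply the H\"older regularity. Sharpness is shown in
Example~\ref{ex:slit}.
\end{proof}

\section{A Priori Estimates in Simply Connected Domains}\label{sec:apriori}

In this section $L$ is an admissible operator in the plane, $D$ is a bounded simply
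connected domain with $\CC^\infty$ boundary, and $\delta$ is the distance to
$\partial D$. Let $X(D)$ be the space of $v\in\CC^\infty(\overline D)$ whose
derivatives of order at most $m-1$ vanish on $\partial D$. By elliptic theory,
$L:X(D)\to\CC^\infty(\overline D)$ is bijective. We shall use the interior estimate
\begin{equation}\label{interior}
|v(x)|\le C\Big(\delta(x)^{-2}\int_{B}|v|^2\Big)^{1/2}+C\delta(x)^{2m}\sup_B|Lv|,
\qquad B=B(x,\delta(x)/2).
\end{equation}

We begin with the substitute for Miranda's function. With $\partial=\partial_z$ and
$\bar\partial=\partial_{\bar z}$, define
\[
Q(v):=\frac{(-1)^{m-1}}2\sum_{j,l=0}^{m-1}(-1)^{j+l}\,
\partial^j\bar\partial^lv\;\partial^{m-1-j}\bar\partial^{m-1-l}\bar v .
\]
If $v$ is real, then so is $Q(v)$. Both sums telescope under $\partial\bar\partial$,
and for real $v$ this gives
\begin{equation}\label{miranda}
\Delta Q(v)=4|\partial^mv|^2-4^{1-m}\,v\,(-\Delta)^mv .
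\end{equation}
The function $Q(v)$ may change sign, but it is positive on average.

\begin{lemma}\label{lem:Q}
There are $\varepsilon,c>0$, depending only on $m$, with the following property.
If $0\in\partial D$, $T\in\R$, and
$\psi(x):=\operatorname{sech}(\varepsilon(\log|x|-T))$, then for each real scalar
$v\in X(D)$,
\[
\int_D\psi^2Q(v)\,\frac{dx}{|x|^2}\ge c\int_D\psi^2v^2\,\frac{dx}{|x|^{2m}} .
\]
\end{lemma}

\begin{proof}
Suppose first that $v\in\CC_c^\infty(D)$, and write $v=r^{m-1}f(t,\theta)$ with
$r=e^t$. Then $Q(v)$ is a sesquilinear expression, with constant coefficients, in
the $(t,\theta)$-derivatives of $f$. To find its symbol, take locally
$f=e^{i\tau t+ik\theta}$. Then
\[
v=z^\xi\bar z^{\xi'},\qquad\bar v=z^{m-1-\xi}\bar z^{m-1-\xi'},\qquad
\xi=\tfrac12(m-1+k+i\tau),\quad\xi'=m-1-\bar\xi .
\]
Let $q(\xi):=\prod_{j=0}^{m-1}(\xi-j)$. We have
\[
\sum_{j=0}^{m-1}(-1)^j\,\partial^jz^\xi\;\partial^{m-1-j}z^{m-1-\xi}
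=(-1)^{m-1}\sum_j\prod_{l\ne j}(\xi-l)=(-1)^{m-1}q'(\xi).
\]
The same holds in $\bar z$, and $q'(\xi')=(-1)^{m-1}\overline{q'(\xi)}$. So the
symbol of $Q$ is $\frac12|q'(\xi)|^2$.

The polynomial $q'$ has degree $m-1$ and only real zeros. Choose $\vartheta\in\R$
so that $\frac12(m-1+k)$ is not one of them for any $k\in\vartheta+\Z$. For these
$k$ the symbol is at least $c(1+k^2+\tau^2)^{m-1}$. By Lemma~\ref{lem:twist},
\[
\iint Q(v)\,dt\,d\theta\ge c\|f\|^2_{H^{m-1}(\R\times S^1)} .
\]
Apply this to $\psi v$. As $|\partial_t^j\psi|\le C_j\varepsilon\psi$ for $j\ge1$,
the difference $\psi^2Q(v)-Q(\psi v)$ is a quadratic expression in $f$, of total
order at most $2m-2$, whose coefficients and their derivatives are
$O(\varepsilon\psi^2)$. After integration by parts, its integral is bounded by
$C\varepsilon\|\psi f\|^2_{H^{m-1}}$. For small $\varepsilon$ this is absorbed, and
the desired inequality follows.

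For general $v\in X(D)$, apply the result to $\chi_hv$, where $\chi_h$ is a
standard cutoff at distance $h$ from $\partial D$. We have
$|\nabla^j(\chi_hv)|\le C_{v,D}\,\delta^{m-j}$ for $j\le 2m-2$. Hence
$|Q(\chi_hv)|\le C_{v,D}\,\delta^2\le C_{v,D}|x|^2$, and we may let $h\to0$ by
dominated convergence.
\end{proof}

\begin{proposition}\label{prop:local}
Let $a\in(\alpha_L,1)$, $x_0\in\partial D$ and $R>0$. If $v\in X(D)$ and
\[
|Lv|\le\delta^{-m-1}(\delta/R)^a\,\mathbf 1_{B(x_0,R)},
\]
then $|v|\le C\delta^{m-1}$ in $D$, with $C=C(L,a)$.
\end{proposition}

\begin{proof}
Since $\delta\le R$ on $B(x_0,R)$, the last term in \eqref{interior} is at most
$C\delta(x)^{m-1}$.

\smallskip\noindent\textbf{Case (L).}
Let $p:=2/a$ and $\kappa:=1-a$, so that $\gamma^2<1-\kappa^2$. Put
$V:=|v|^{p/2-1}v$. Then $v=|V|^{-\kappa}V$ and $\phi:=|v|^{p-2}v=|V|^\kappa V$.
Where $V\ne0$, write $\nabla V=e\otimes Y+e^\perp\otimes Y'$ with $e=V/|V|$, and
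take components in the frame $(e,e^\perp)$. Then
\[
\nabla v=|V|^{-\kappa}\big((1-\kappa)e\otimes Y+e^\perp\otimes Y'\big),\qquad
\nabla\phi=|V|^{\kappa}\big((1+\kappa)e\otimes Y+e^\perp\otimes Y'\big),
\]
and $\det\nabla V=Y_1Y_2'-Y_2Y_1'$. Consequently
\begin{align*}
&(1-\gamma)\nabla v:\nabla\phi+2\gamma\Div v\,\Div\phi-2\gamma(1-\gamma)\det\nabla V\\
&\qquad=(1+\gamma)\big[(1-\kappa^2)Y_1^2+2\gamma Y_1Y_2'+(Y_2')^2\big]\\
&\qquad\quad+(1-\gamma)\big[(1-\kappa^2)Y_2^2+2\gamma Y_2Y_1'+(Y_1')^2\big]
\ge c|\nabla V|^2 .
\end{align*}
All these terms vanish where $V=0$. Also $\int_D\det\nabla V=0$, since
$V\in H_0^1(D)$. Ancona's inequality \cite{Anc} states that
$\int_D|V|^2\delta^{-2}\le16\int_D|\nabla V|^2$ for $V\in H^1_0(D)$, in any simply
connected domain. Thus
\[
\int_D|v|^p\delta^{-2}\le C\int_D|Lv||v|^{p-1}.
\]
By H\"older's inequality and $ap=2$,
\[
\int_D|v|^p\delta^{-2}\le C\int_D(\delta^2|Lv|)^p\delta^{-2}
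\le CR^{-2}|B(x_0,R)|\le C .
\]
Now \eqref{interior} gives $|v|\le C$. Taking $\gamma=0$, this also proves the
proposition for $-\Delta$ and all $a\in(0,1)$.

\smallskip\noindent\textbf{Case (P).}
Let $S:=\sup_D|v|\delta^{1-m}$, which is finite. Let $h$ solve
$-\Delta h=4^{1-m}vLv$ in $D$, with $h=0$ on $\partial D$. By the result just
obtained for $-\Delta$, we have $|h|\le CS$. Each term of $Q(v)$ has a factor of
order at most $m-1$, so $Q(v)=0$ on $\partial D$. By \eqref{miranda}, $Q(v)-h$ is
subharmonic. Hence $Q(v)\le CS$ in $D$.

Fix $x\in D$, place the origin at a boundary point nearest to $x$, and use
Lemma~\ref{lem:Q} with $T=\log\delta(x)$. With $B$ as in \eqref{interior},
\[
\delta(x)^{-2m}\int_Bv^2\le C\int_D\psi^2Q(v)\frac{dy}{|y|^2}
\le CS\int_{\R^2}\psi^2\frac{dy}{|y|^2}\le CS .
\]
By \eqref{interior}, $S\le C(\sqrt S+1)$. Therefore $S\le C$.
\end{proof}

Combining this with Theorem~\ref{thm:beurling} gives the main a priori estimate.

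\begin{proposition}\label{prop:key}
Let $\omega$ satisfy \eqref{omega}. If $v\in X(D)$ and
$|Lv|\le\delta^{-m-1}\omega(\delta)$ in $D$, then
$|v|\le C\delta^{m-1}\omega(\delta)$ in $D$, with $C=C(L,a,b,C_0)$.
\end{proposition}

\begin{proof}
Fix $x\in D$, let $r:=\delta(x)$, and let $x_0\in\partial D$ be nearest to $x$. Put
$R_j:=2^{j+3}r$. Take a smooth partition of unity $\{\zeta_j\}_{j\ge0}$ such that
$\zeta_j$ is supported in $B(x_0,R_j)$ and, for $j\ge1$, vanishes on
$B(x_0,R_j/4)$. Then $v$ is the finite sum of the functions $v_j\in X(D)$ solving
$Lv_j=\zeta_jLv$.

On $B(x_0,R_j)$ we have $\omega(\delta)\le C_0(\delta/R_j)^a\omega(R_j)$. So
Proposition~\ref{prop:local} gives $|v_j|\le C\omega(R_j)\delta^{m-1}$. For
$j\ge2$, Theorem~\ref{thm:beurling} applied in $B(x_0,R_j/4)$ improves this to
\[
|v_j(x)|\le C\Big(\frac r{R_j}\Big)^{m-1/2}R_j^{m-1}\omega(R_j)
\le C\,2^{-j(1/2-b)}r^{m-1}\omega(r).
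\]
For $j\le1$ the same bound is immediate. Since $b<1/2$, we may sum over $j$.
\end{proof}

\section{Well-Posedness Results}\label{sec:wp}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $\delta$ is again the distance to the complement of $\Omega$. Images of
concentric discs under a Riemann map give smooth simply connected domains
$D_i\Subset\Omega$ which increase to $\Omega$. By \eqref{omega}, the function
$t^{-m-1}\omega(t)$ is decreasing up to the factor $C_0$. Also,
$\operatorname{dist}(\cdot,\partial D_i)\le\delta$ in $D_i$. So
Proposition~\ref{prop:key} yields, uniformly in $i$,
\begin{equation}\label{key}
v\in X(D_i),\quad|Lv|\le\delta^{-m-1}\omega(\delta)
\quad\Longrightarrow\quad|v|\le C\delta^{m-1}\omega(\delta).
\end{equation}

\smallskip\noindent\textbf{Existence.}
We may assume $[F]_\omega\le1$. Let $T_x$ be the Taylor polynomial of $F$ of degree
$m-1$ at $x$. Then $|F(y)-T_x(y)|\le C|x-y|^{m-1}\omega(|x-y|)$. Let
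$\{\varphi_I\}$ be a Whitney partition of unity for $\Omega$, let $x_I$ be the
center of the square $I$, and set $\widetilde F:=\sum_I\varphi_IT_{x_I}$. Writing
$\widetilde F-T_x=\sum_I\varphi_I(T_{x_I}-T_x)$ near $x$, we find
\[
|\widetilde F-F|\le C\delta^{m-1}\omega(\delta),\qquad
|L\widetilde F|\le C\delta^{-m-1}\omega(\delta)\quad\text{in }\Omega .
\]
Let $v_i\in X(D_i)$ solve $Lv_i=-L\widetilde F$. By \eqref{key}, the null-solutions
$\widetilde F+v_i$ differ from $F$ by at most $C\delta^{m-1}\omega(\delta)$. A
subsequence converges locally uniformly to a null-solution $u$ in $\Omega$, which
obeys the second estimate in \eqref{mainest}. Set $u:=F$ outside $\Omega$.

Interior estimates for $u-T_x$ in $B(x,\delta(x)/2)$ give
\[
|\nabla^j(u-F)|\le C\delta^{m-1-j}\omega(\delta)\quad(j\le m-1),\qquad
|\nabla^mu|\le C\omega(\delta)/\delta .
\]
By the first bound, $u\in\CC^{m-1}(\R^2)$ and the boundary conditions hold. If
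$|x-y|\le\delta(x)/2$, the second bound and \eqref{omega} give
$|\nabla^{m-1}u(x)-\nabla^{m-1}u(y)|\le C\omega(|x-y|)$. Otherwise
$\delta(x),\delta(y)\le3|x-y|$, and the same conclusion follows from the first
bound and $[F]_\omega\le1$. Thus $[u]_\omega\le C$.

\smallskip\noindent\textbf{Uniqueness.}
Let $u$ solve \eqref{BVP} with $F=0$ and $[u]_\omega\le1$, and assume
$0\in\partial\Omega$. Taylor's formula and interior estimates give
$|\nabla^ju|\le C_j\delta^{m-1-j}\omega(\delta)$ for all $j$. Take a smooth
$\chi_N$ which vanishes where $\delta\le1/N$, equals $1$ where $\delta\ge3/N$, and
satisfies $|\nabla^j\chi_N|\le C_jN^j$. Take $\zeta\in\CC_c^\infty(B(0,2))$ equal
to $1$ on $B(0,1)$. Then $U_N:=\chi_N\,\zeta(\cdot/N)\,u\in\CC_c^\infty(\Omega)$,
and
\[
|LU_N|\le C\delta^{-m-1}\omega(\delta)
\Big(\mathbf 1_{\{\delta\le3/N\}}+\frac\delta N\mathbf 1_{\{\delta\le2N\}}\Big).
\]
Choose $\alpha_L<a'<a$ and $b<b'<1/2$, and put
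$\widetilde\omega(t):=\max\{t^{a'},t^{b'}\}$. This growth function satisfies
\eqref{omega} with exponents $a',b'$. The ratio $\omega/\widetilde\omega$ is
bounded, and tends to $0$ at $0$ and at $\infty$. Hence
$|LU_N|\le\epsilon_N\delta^{-m-1}\widetilde\omega(\delta)$ with $\epsilon_N\to0$.
Apply \eqref{key} for $\widetilde\omega$, in some $D_i$ containing the support of
$U_N$. We obtain $|U_N|\le C\epsilon_N\delta^{m-1}\widetilde\omega(\delta)$, and
therefore $u=0$.

\smallskip\noindent\textbf{Item (b).}
Here $|LF|\le C_{F,\Omega,\omega}\,\delta^{-m-1}\omega(\delta)$. So the
construction above, with $\widetilde F$ replaced by $F$, also produces a solution
of \eqref{BVP}. The functions $v_i$ are now Galerkin approximations, and $F+v_i$
converges in $H^m$ to the variational solution. Uniqueness finishes the proof of
(b). The last assertion of the theorem is proved in Example~\ref{ex:slit}.
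\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CZ}]
Let $v\in\CC_c^\infty(\Omega)$. Choose $D=D_i$ containing its support, let $\delta$
be the distance to $\partial D$, and let $G(x,y)=G(y,x)^\top$ be the Green function
of $L$ in $D$. For $a\in(\alpha_L,1/2)$, Proposition~\ref{prop:key} with
$\omega(t)=t^a$ implies
\[
\int_D|G(x,y)|\,\delta(y)^{a-m-1}\,dy\le C\delta(x)^{m-1+a}.
\]
Equivalently, the symmetric kernel $k(x,y):=|G(x,y)|(\delta(x)\delta(y))^{1-m}$ and
the measure $d\mu:=\delta^{-2}dx$ satisfy
$\int k(x,\cdot)\,\delta^a\,d\mu\le C\delta(x)^a$.

The assumption on $p$ lets us choose $a_1,a_2\in(\alpha_L,1/2)$ with
$(p-1)(1-a_2)=1-a_1$. By H\"older's inequality,
\[
\Big(\int k(x,\cdot)|f|\,d\mu\Big)^p
\le C\delta(x)^{a_2(p-1)}\int k(x,\cdot)|f|^p\delta^{-a_2(p-1)}\,d\mu .
\]
Integrate against $\delta^{a_1-a_2(p-1)}d\mu=\delta^{-p}dx$, and take
$f=\delta^{m+1}g$. This gives
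\begin{equation}\label{schur}
\|\delta^{-m}Gg\|_{L^p(D)}\le C\|\delta^mg\|_{L^p(D)},\qquad g\in\CC_c^\infty(D).
\end{equation}
Next, interior $L^p$ estimates summed over Whitney squares give
\begin{equation}\label{whitney}
\|\nabla^mf\|_{L^p(D)}\le C\big(\|\delta^{-m}f\|_{L^p(D)}+\|\delta^mg\|_{L^p(D)}
+\|H\|_{L^p(D)}\big)
\end{equation}
whenever $Lf=g+\Div^mH$ in $D$. Both estimates also hold for $p'$. Together they
show that $\|\nabla^mGg\|_{L^{p'}}\le C\|\delta^mg\|_{L^{p'}}$. Since
$\int v\cdot g=\int Lv\cdot Gg$ and $Gg\in W_0^{m,p'}(\Omega)$, duality yields
$\|\delta^{-m}v\|_{L^p(D)}\le C\|Lv\|_{W^{-m,p}(\Omega)}$.

Now write $Lv=\Div^mH$ in $\Omega$, with $\|H\|_{L^p}\le\|Lv\|_{W^{-m,p}(\Omega)}$.
Then \eqref{whitney} gives $\|\nabla^mv\|_{L^p}\le C\|Lv\|_{W^{-m,p}(\Omega)}$. So
$L$ is bounded from below on $W_0^{m,p}(\Omega)$. The same is true of its adjoint,
which is $L$ acting on $W_0^{m,p'}(\Omega)$. Hence $L$ is an isomorphism.
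\end{proof}

\section{Sharpness and the Incompressible Limit}\label{sec:sharp}

\begin{example}\label{ex:slit}
In case (P), let $\Omega$ be the complement of the closed ray
$\{se_n:s\ge0\}$, and put
\[
u_*(x):=(|x|-x_n)^{\ell+1/2}.
\]
On the unit sphere $u_*=J^{(2m-d)/2}$, in the notation of \eqref{conformal}, with
the projection taken from $e_n$. Hence $Lu_*=0$ in $\Omega$. Away from the origin,
$u_*$ vanishes on the ray to order $2\ell+1$. Cutting it off at angular distance
$h$ from the ray changes it by $O(h^{\ell+1/2})$ in $H^m_{\rm loc}$. Cutting it off
in $B(0,h)$ changes it by $O(h^{1/2})$. So $u_*$ has zero Dirichlet data in the
sense of Theorem~\ref{thm:beurling}.

In case (L), complex notation gives
$Lu=-4(\partial\bar\partial u+\gamma\,\bar\partial^2\bar u)$. The function
\[
u_*(z):=z^{1/2}-\frac\gamma2\,z\,\overline{z^{-1/2}}
-\Big(1-\frac\gamma2\Big)\overline{z^{1/2}},\qquad0<\arg z<2\pi,
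\]
is a null-solution in $\Omega=\mathbb C\setminus[0,\infty)$, and it vanishes on both
sides of the slit.

In both cases $u_*$ is nonzero and homogeneous of degree $\ell+\frac12$, so
\eqref{beurling} is sharp. Now let $n=2$. Then $u_*\in\dot\CC^{m-1,1/2}(\R^2)$
solves \eqref{BVP} with $F=0$. So uniqueness fails for $\omega(t)=t^{1/2}$.

Finally, let $\alpha\in(1/2,1)$ and consider the slit disc $\Omega\cap B(0,1)$. Put
$F:=\zeta u_*$, where $\zeta\in\CC_c^\infty(\R^2\setminus\{0\})$ equals $1$ near
the unit circle. Then $F\in\CC_c^{m-1,1}(\R^2)$. A solution of \eqref{BVP} with
$\omega(t)=t^\alpha$ would have compact support, so it would also be a solution for
$\omega(t)=t^a$, $a\in(\alpha_L,1/2)$. By uniqueness it would equal $u_*$ in the
disc. But $u_*$ is not of class $\CC^{m-1,\alpha}$ at the origin. So existence
fails.
\end{example}

The mechanism behind Theorem~\ref{thm:incomp} is that small H\"older data can carry
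a large flux across a fractal boundary, and an incompressible material must
transport that flux.

\begin{proof}[Proof of Theorem~\ref{thm:incomp}]
Fix $d\in(1+\alpha,2)$. Let $\Omega$ be a bounded quasidisk with Ahlfors
$d$-regular boundary, for instance a von Koch snowflake of dimension $d$. Equip
$H_0^1(\Omega,\R^2)$ with the Dirichlet inner product, and let $L_0^2(\Omega)$ be
the space of $L^2$ functions with mean zero. A quasidisk is a John domain, so
$\mathcal B:=\Div:H_0^1\to L_0^2$ is onto by \cite{ADM}. Hence
$\mathcal B\mathcal B^*$ is positive and invertible.

With $\epsilon:=1-2\nu$, the Lam\'e system reads $\epsilon\Delta u+\nabla\Div u=0$.
Given $F$, let $U\in F+H_0^1$ be harmonic, and let $q$ be the projection of
$\Div U$ onto $L_0^2$. Substitution in the weak formulation shows that the
variational solution is
\[
u_\epsilon=U-\mathcal B^*(\epsilon+\mathcal B\mathcal B^*)^{-1}q .
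\]
This expression is holomorphic in $\epsilon$ on a fixed disc
$|\epsilon|<\epsilon_0$, where $\|u_\epsilon-F\|_{H_0^1}\le C\|\nabla F\|_{L^2(\Omega)}$.
At $\epsilon=0$ its divergence is constant.

Let $\psi$ be $x_1$ minus its mean over $\Omega$. Let $\varphi_h$ be an even
nonnegative mollifier at scale $h\in(0,1)$. Set
\[
F_h:=-h^{1+\alpha}\nabla\big(\varphi_h*\varphi_h*(\psi\mathbf 1_\Omega)\big),\qquad
\Lambda_h(\epsilon):=\int_\Omega(u_\epsilon-F_h)\cdot\nabla\psi,
\]
where $u_\epsilon$ corresponds to $F_h$. We have $|F_h|\le Ch^\alpha$ and
$|\nabla F_h|\le Ch^{\alpha-1}$. Thus $\|F_h\|_{\CC^\alpha}\le C$, and
$|\Lambda_h|\le C_1/h$ on the disc. Since $\Div u_0$ is constant and $\psi$ has
mean zero,
\[
\Lambda_h(0)=\int_\Omega\psi\Div F_h
=h^{1+\alpha}\big\|\nabla\big(\varphi_h*(\psi\mathbf 1_\Omega)\big)\big\|_{L^2(\R^2)}^2 .
\]
Near a boundary point at which $\psi>0$ there are, for small $h$, at least
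$ch^{-d}$ disjoint discs of radius $Ch$ centered on $\partial\Omega$. By the
two-sided corkscrew condition, if $C$ is large, each contains a disc of radius $h$
where $\varphi_h*(\psi\mathbf 1_\Omega)$ vanishes, and another where it is at least
$c$. Poincar\'e's inequality then gives
\[
\Lambda_h(0)\ge ch^{-\sigma},\qquad\sigma:=d-1-\alpha\in(0,1).
\]
Hence $V_h:=\log(C_1/h)-\log|\Lambda_h|$ is nonnegative and superharmonic on the
disc, with $V_h(0)\le(1-\sigma)\log(1/h)+C$.

We need the following fact. Fix $\beta\in(0,1)$. Uniformly over nonnegative
superharmonic functions $V$ on the disc, and over measurable sets $A\subset[0,r]$
with $|A|\ge\beta r$,
\begin{equation}\label{thin}
\frac1{|A|}\int_AV\le(1+o(1))\,V(0)\qquad\text{as }r\to0 .
\end{equation}
By the Riesz decomposition it suffices to check this for positive harmonic
functions, and for the Green function of the disc with pole $w$. If $V$ is harmonic
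in $\{|\epsilon|<r\log(1/r)\}$, it follows from Harnack's inequality. If instead
$|w|<r\log(1/r)$, the left side is at most $\log(1/r)+C_\beta$, while
$V(0)\ge\log(1/r)-\log\log(1/r)-C$. This proves \eqref{thin}.

Let $A_N$ be the closed set of $\epsilon\in[0,\epsilon_0/2]$ such that
$|\Lambda_h(\epsilon)|\le N$ for all $h$. On $A_N$ we have
$V_h\ge\log(1/h)-C_N$. Suppose that $|A_N\cap[0,r]|\ge\beta r$. Apply \eqref{thin}
to $V_h$, divide by $\log(1/h)$, and let $h\to0$. We get
$1\le(1+o(1))(1-\sigma)$. This is impossible for $r$ below a threshold which does
not depend on $N$. So the increasing union of the sets $A_N$ has density zero at
$0$. This union contains $1-2\nu$ for every $\nu\in E$ close to $1/2$, and the
theorem follows.
\end{proof}

\end{document}
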